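\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hH}{\widehat H}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
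\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Interacting $\Z_2$-insulators]{Edge spectrum and edge conduction for interacting $\Z_2$-insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the edge of a two-dimensional $\Z_2$-insulator is protected against interactions of any strength. Consider lattice fermions with a short-range, charge-conserving, time-reversal-invariant Hamiltonian. If it agrees on arbitrarily large balls with two insulators of different Fu--Kane--Mele index, then each of its ground states is gapless or breaks time reversal, whatever the Hamiltonian is elsewhere. Along a straight edge with arbitrary disorder and interactions, we also prove conduction: in a nondegenerate symmetric ground state, the subgap charge fluctuations and the integrated Kubo conductance $\int_0 G(dE)/E$ are unbounded. The bulk may itself be interacting. Both results rest on a locally determined many-body $\Z_2$-index: the sign that the operator inserting a flux quantum acquires under time reversal.
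\end{abstract}

\maketitle

\section{Introduction}

The edge of a quantum spin Hall insulator carries two counter-propagating modes, and time-reversal symmetry prevents an electron from scattering from one into the other \cite{KM05}. It does not prevent two electrons from scattering together. Whether the edge survives interactions has therefore been a basic question since these phases were proposed. Bosonization and flux-threading arguments predict that it can insulate only by breaking a symmetry \cite{WBZ06,XM06,FK06,LS09}.

For independent electrons the mathematical theory is well developed. The bulk-edge correspondence and the presence of absolutely continuous edge spectrum are known for half-planes \cite{GP13,FSSWY20,BSS23,BC24}. Drouot, Shapiro and Zhu proved that the gap closes whenever two different $\Z_2$-phases occupy regions containing arbitrarily large balls \cite{DSZ25}, and later obtained a bulk-edge formula for curved interfaces \cite{DSZ26}.

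Less is known with interactions. Renormalization methods describe weakly interacting, spin-conserving periodic edges \cite{MP17}. Kapustin and Sopenko \cite{KS20} excluded gapped interfaces between different Hall phases, by means of a local formula for the Hall conductance that holds in every gapped state. No such formula is available for the $\Z_2$-index. Bachmann, Bols and Rahnama \cite{BBR24} extended that index to stably short-range entangled states; see also \cite{MS26}. This separates the two bulk phases, but it does not settle the edge problem, because a gapped ground state of an interface need not be short-range entangled.

The present work proves the predicted protection. Theorem \ref{thm:1} is the many-body version of the main result of \cite{DSZ25}, in the same geometric generality. Theorem \ref{thm:2} shows that a symmetric edge conducts. Neither assumes translation invariance, spin conservation, or any smallness of the interactions at the edge.

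\subsection{Interacting time-reversal-invariant insulators}
Let $\Theta$ be an antiunitary map of $\C^d$ with $\Theta^2=-1$, acting site by site on $\ell^2(\Z^2,\C^d)$. Let $\Aa$ be the CAR algebra over this space, generated by the creation operators $c^*(f)$. We write $\Aa_X$ for the subalgebra of $X\subset\Z^2$ and $N_x$ for the number of particles at $x$. Time reversal is the antilinear automorphism $\vt$ of $\Aa$ with $\vt(c^*(f))=c^*(\Theta f)$. An element is \emph{neutral} if it is fixed by the gauge transformations $c^*(f)\mapsto e^{is}c^*(f)$.

\begin{definition}
A \emph{Hamiltonian} is a family $H=(H_x)_{x\in\Z^2}$ of selfadjoint, neutral, $\vt$-invariant elements of $\Aa$ that is \emph{$\nu$-local} for some $\nu>0$:
\[
\|H_x\|\le\nu^{-1},\qquad \dist\big(H_x,\Aa_{\Bb_r(x)}\big)\le \nu^{-1}e^{-\nu r}.
\]
We set $[H,A]=\sum_x[H_x,A]$. We say that $H$ \emph{agrees with $H'$ on} $\Bb_R(a)$ if $\|H_x-H'_x\|\le\nu^{-1}e^{-\nu R}$ for all $x\in\Bb_R(a)$.
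\end{definition}

\begin{definition}
A state $\om$ is a \emph{ground state} of $H$ if, for some $\gamma\ge0$ and all finitely supported $A$,
\begin{equation}\label{eq:gap}
\om(A^*[H,A])\ \ge\ \gamma\big(\om(A^*A)-|\om(A)|^2\big).
\end{equation}
It \emph{has gap $\gamma$} if this holds with $\gamma>0$, and it is \emph{gapless} if this holds only with $\gamma=0$. The pair $(H,\om)$ is an \emph{insulator} if $\om$ has a gap and is time-reversal invariant: $\om\circ\vt=\overline\om$.
\end{definition}

In the GNS representation of a ground state, with cyclic vector $\Om$, the dynamics is generated by an operator $\hH\ge0$ with $\hH\Om=0$. A gap $\gamma$ means that $\ker\hH=\C\Om$ and that $\hH$ has no spectrum in $(0,\gamma)$. A ground state with $\ker\hH=\C\Om$ is pure \cite[\S5.3.3]{BR97}. Insulators are automatically gauge invariant, see \S\ref{sec:flux}.

Fix an integer $n\ge1$. In \S\ref{sec:flux} we attach to an insulator an automorphism $\alpha_a$ that adiabatically inserts $n$ flux quanta at $a\in\Z^2$.

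\begin{definition}\label{def:index}
An insulator has \emph{local flux $n$} if $\om\circ\alpha_a=\om(B_a^*\,\cdot\,B_a)$ for some $B_a\in\Aa$ localized at $a$, uniformly in $a$ (see \S\ref{sec:loc}). Its \emph{$\Z_2$-index} $\II_n(\om)$ is defined by
\begin{equation}\label{eq:index}
(-1)^{\II_n(\om)}=\om\big(\alpha_a(B_a)\,\vt(B_a)\big).
\end{equation}
\end{definition}

We will show that the right side is $\pm1$ and depends only on $\om$ and $n$. The case $n=1$ covers the usual insulators. We allow $n>1$ because in a fractional topological insulator a single flux quantum is expected to create an anyon. Then \eqref{eq:index} formalizes the criterion of Levin and Stern \cite{LS09,LS12}.

To speak of a region occupied by a given insulator, we need the Hamiltonian to determine the state there.

\begin{definition}
An insulator $(H_b,\om_b)$ is \emph{rigid} if every ground state $\om$ of every $\nu$-local Hamiltonian that agrees with $H_b$ on $\Bb_R(a)$ satisfies
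\[
\|\om-\om_b\|_{\Bb_{R/2}(a)}=O(R^{-\infty}),
\]
with constants depending only on $\nu$ and $(H_b,\om_b)$.
\end{definition}

These conditions hold for the standard models. The terms ``invertible'' and ``phase'' below have their usual meaning, recalled in \S\ref{sec:bulk}.

\begin{proposition}\label{prop:bulk}
\emph{(a)} An invertible insulator has local flux $n$ for all $n$, and $\II_n=n\II_1$.

\emph{(b)} If two insulators are in the same phase and one has local flux $n$, then so does the other, with the same index.

\emph{(c)} Let $h$ be a selfadjoint operator on $\ell^2(\Z^2,\C^d)$ with exponentially decaying kernel, $[h,\Theta]=0$ and $0\notin\Spec(h)$. Let $\om_P$ be the Fermi sea of $P=\one_{(-\infty,0)}(h)$. Then $(d\Gamma(h),\om_P)$ is a rigid invertible insulator, and its index is the Fu--Kane--Mele index:
\[
\II_1(\om_P)=\dim\ker(PLP+P^\perp)\mod 2,\qquad L=e^{i\arg(x_1+ix_2)}.
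\]

\emph{(d)} Suppose moreover that $h$ and a Hamiltonian $H'$ are periodic and of finite range. For small $|\lambda|$, $d\Gamma(h)+\lambda H'$ has a ground state that makes it a rigid insulator in the phase of $\om_P$.
\end{proposition}

\subsection{Interface systems}
Our first result concerns Hamiltonians that are prescribed on two balls and arbitrary elsewhere.

\begin{thm}\label{thm:1}
Let $(H_\pm,\om_\pm)$ be insulators with local flux $n$ and $\II_n(\om_+)\ne\II_n(\om_-)$. Assume that each is rigid, or else is periodic with a unique periodic ground state. For all $\nu,\gamma>0$ there is $R>0$ with the following property. If a $\nu$-local Hamiltonian agrees with $H_+$ on some ball of radius $R$ and with $H_-$ on another, then it has no time-reversal-invariant ground state with gap $\gamma$.
\end{thm}

\begin{cor}\label{cor:1}
\emph{(a)} If $H$ agrees with $H_+$ on arbitrarily large balls, and likewise with $H_-$, then every ground state of $H$ is gapless or breaks time reversal.

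\emph{(b)} Assume $\II_n(\om_+)=1$. Let $\Lambda\subset\Z^2$ be finite, and let $H_x\in\Aa_\Lambda$, $x\in\Lambda$, be the terms of a $\nu$-local Hamiltonian that agrees with $H_+$ on a ball of radius $R$ in $\Lambda$. Then the difference of the two lowest eigenvalues of $\sum_{x\in\Lambda}H_x$, counted with multiplicity, tends to $0$ as $R\to\infty$, uniformly in $\Lambda$ and $H$.
\end{cor}

By Proposition \ref{prop:bulk}, this applies to all spectrally gapped free bulks, disordered or not, and to weakly interacting periodic ones. For quadratic $H$, part (a) is \cite[Theorem 1]{DSZ25}. A condition on the size of the regions is already needed in that case \cite[\S5]{DSZ25}. Symmetry breaking is expected to occur when the interactions at the edge are strong \cite{WBZ06,XM06}.

\subsection{Edge conductance}\label{sec:cond}
With disorder, a closed gap does not imply conduction, since localized states close gaps too. We therefore turn to transport.

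Let $(H_b,\om_b)$ be a rigid insulator with gap $\gamma\le1$ and local flux $n$. An \emph{edge Hamiltonian} is any Hamiltonian $H$ that describes this bulk on the left and the vacuum on the right:
\[
\|H_x-H_{b,x}\|\le\nu^{-1}e^{-\nu|x_1|}\quad(x_1<0),\qquad
\|H_x-N_x\|\le\nu^{-1}e^{-\nu x_1}\quad(x_1\ge0).
\]
Let $\om$ be a pure ground state of $H$, invariant under time reversal and gauge transformations. Fix $0<\eta<\gamma$ and set $\Pi=\one_{[0,\eta]}(\hH)$. For integers $k\ge0$, define
\begin{equation}\label{eq:qJ}
q_k=\sum_{0<x_2\le k}\Pi\big(N_x-\om(N_x)\big)\Om,\qquad
J_k=\sum_{x}\Pi\, i\Big[H_x,\sum_{y_2>k}N_y\Big]\Om .
\end{equation}
We will see that both series converge. The number $\|q_k\|^2$ is the subgap part of the charge variance of a stretch of edge of length $k$. The vector $J_k$ is the subgap part of the current through the cross-section at height $k$. By the Kubo formula, the dissipative conductance of this cross-section at frequency $E\in(0,\eta]$ is the measure
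\[
G_k(dE)=\frac{\pi}{E}\,\big\langle J_k,\one_{dE}(\hH)J_k\big\rangle .
\]

\begin{thm}\label{thm:2}
Assume $\II_n(\om_b)=1$. Then $\|q_k\|\to\infty$ as $k\to\infty$. If moreover $\ker\hH=\C\Om$, then
\begin{equation}\label{eq:div}
\lim_{k\to\infty}\int_{(0,\eta]}\frac{G_k(dE)}{E}=+\infty .
\end{equation}
\end{thm}

If $(H,\om)$ is periodic along the edge, every integral in \eqref{eq:div} is therefore infinite. The same holds almost surely for a stationary random family $(H,\om)$. Finiteness of this kind of integral is a standard criterion for an insulator \cite{SWM00}. Theorem \ref{thm:2} rules out any uniform bound $G_k(dE)\le C|\log E|^{-1-\delta}dE$ with $\delta>0$, and in particular the power laws expected of Anderson and Mott insulators.

\begin{remark}
For the bulks of Proposition \ref{prop:bulk}(c) and (d), Theorem \ref{thm:2} also covers straight interfaces between two phases. Indeed, folding the plane turns such an interface into an edge, and the Fu--Kane--Mele index is additive and reflection invariant.
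\end{remark}

\begin{remark}
We do not obtain a lower bound on the conductance at zero frequency. No universal one should be expected: in a Luttinger liquid, $G$ is proportional to the Luttinger parameter. Both theorems require a spectral gap in the bulk, and the radius in Theorem \ref{thm:1} is not explicit.
\end{remark}

\subsection{Strategy}
As in \cite{DZ24,DSZ25}, Theorem \ref{thm:1} follows from the fact that the index is determined locally.

\begin{proposition}\label{prop:local}
Let $\om_\pm$ be insulators with local flux $n$, and let $\nu,\gamma>0$. There is $R>0$ such that if a $\nu$-local insulator $(H,\om)$ with gap $\gamma$ satisfies
\[
\|\om-\om_+\|_{\Bb_R(a_+)}\le R^{-1},\qquad \|\om-\om_-\|_{\Bb_R(a_-)}\le R^{-1}
\]
for some $a_\pm\in\Z^2$, then $\II_n(\om_+)=\II_n(\om_-)$.
\end{proposition}

The difficulty is that $\om$ itself may have no index, since it may be topologically ordered away from the two balls. We insert opposite fluxes at $a_\pm$ and repair the state near these points. The result has almost no energy, so by the gap it is almost $z\Om$ for some $z\in\C$. Time reversal then shows that the product of the two signs \eqref{eq:index} is close to $|z|^2\ge0$.

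For Theorem \ref{thm:2}, we send the flux from the edge to infinity in the bulk. This yields a unitary $Z$, which twists the phase of the edge by $2\pi n$ and satisfies
\[
TZT^{-1}=(-1)^{\II_n(\om_b)}Z^*,
\]
where $T$ implements time reversal. This is a many-body bulk-edge correspondence (Proposition \ref{prop:bec}). If the charge fluctuations were bounded, small twists would also be implemented by unitaries. Then $Z$ would be the square of a twist, and its sign would be $+1$.

The detection of the $\Z_2$-phase by the Kramers degeneracy of a flux comes from \cite{FK06,RVL08,QZ08,LS09}, and was made rigorous in \cite{BBR24}. Our index is a variant of theirs that needs no disentangling automorphism. The construction of $\alpha_a$ follows \cite{HM15,BBDF20,KS20}. The role of bounded charge fluctuations in one dimension is inspired by \cite{AGL01}.

\subsection{Notation}
\begin{itemize}
\item $\Bb_r(a)$ is the Euclidean ball in $\Z^2$, and $d(x,\p U)=d(x,U)+d(x,U^c)$.
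\item $O(r^{-\infty})$ is a quantity bounded by $C_p(1+r)^{-p}$ for every $p$.
\item $\|\om-\om'\|_X$ is the norm of the restriction of $\om-\om'$ to $\Aa_X$.
\item $\Ad(u)A=uAu^*$ and $\widehat g(E)=\int g(t)e^{itE}dt$.
\item We omit the GNS representation from the notation. An element $A$ is \emph{null} for $\om$ if $\om(A^*A)=0$, that is, if $A\Om=0$.
\end{itemize}

\section{Flux insertion}

\subsection{Locality}\label{sec:loc}
We say that $A\in\Aa$ is \emph{localized at $x$} if all the norms
\[
\|A\|_{x,p}=\|A\|+\sup_{r\ge0}\,(1+r)^p\dist\big(A,\Aa_{\Bb_r(x)}\big),\qquad p\ge0,
\]
are finite. When $A$ and $x$ depend on parameters, this includes uniform bounds. An \emph{interaction} is a family $F=(F_x)$ of even selfadjoint elements, with $F_x$ localized at $x$. We write $F_Y$ for the interaction with terms $\one_Y(x)F_x$, and $Q_U$ for the one with terms $\one_U(x)N_x$. We identify interactions that define the same derivation $[F,\cdot\,]=\sum_x[F_x,\cdot\,]$.

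An interaction $F(s)$ whose terms are continuous in $s$ generates a \emph{flow} of automorphisms, with $\beta_0=\id$ and $\p_s\beta_s(A)=\beta_s(i[F(s),A])$. By differentiation,
\begin{equation}\label{eq:comp}
\text{the flow of $F+F'$ is $\sigma_s\beta_s$, where $\sigma$ is the flow of $\beta_s(F'(s))$.}
\end{equation}
The flow of a Hamiltonian is denoted by $\tau_t$. A \emph{filter} is a map $A\mapsto\int g(t)\tau_t(A)dt$ with $g(t)=O(|t|^{-\infty})$.

We use the fermionic Lieb--Robinson bounds \cite{NSY18,TW25} in the following form. If $A\in\Aa_{\Bb_\rho(x)}$, $\|A\|\le1$ and $s$ is in a bounded interval, then
\begin{equation}\label{eq:LR}
\begin{aligned}
\dist\big(\beta_s^{\pm1}(A),\Aa_{\Bb_{\rho+r}(x)}\big)&\le(1+\rho)^2\,O(r^{-\infty}),\\
\dist\big(\tau_t(A),\Aa_{\Bb_{\rho+r}(x)}\big)&\le C(1+\rho)^2e^{C|t|-r/C}.
\end{aligned}
\end{equation}
The constants depend only on the bounds for $F$, respectively on $\nu$. We record five standard consequences of \eqref{eq:LR} and the definitions; compare \cite{KS22}.
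\begin{itemize}
\item[(L1)] Flows over bounded times, their inverses, and filters preserve localization at $x$.
\item[(L2)] Let $A$ be localized at $x$. If the terms of two generators differ by at most $\delta$ on $\Bb_r(x)$, the images of $A$ under the two flows (or filters) differ by $O(\delta^{1/2})+O(r^{-\infty})$. This is Duhamel's formula.
\item[(L3)] If $A_y$ is localized at $y$ and $\|A_y\|=O(|y-x|^{-\infty})$, then $\sum_yA_y$ is localized at $x$.
\item[(L4)] If $F'(s)$ in \eqref{eq:comp} is a single element localized at $x$, then $\sigma_s=\Ad(u_s)$, where $u_0=1$ and $\p_su_s=iu_s\beta_s(F'(s))$. By its Dyson series, the unitary $u_s$ is localized at $x$. It is neutral if $F$ and $F'$ are.
\item[(L5)] A sequence localized at $0$ has a norm-convergent subsequence, since each $\Aa_{\Bb_r(0)}$ has finite dimension.
\end{itemize}

\subsection{The sign of a reversible automorphism}
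Let $\om$ be a pure state, invariant under time reversal and gauge transformations. These symmetries are implemented in the GNS space by an antiunitary $T$ and by unitaries $e^{is\widehat N}$, all fixing $\Om$. We have $T^2=e^{i\pi\widehat N}$ and $Te^{is\widehat N}T^{-1}=e^{-is\widehat N}$.

We call an automorphism $\alpha$ \emph{reversible} if it commutes with gauge transformations and $\vt\alpha\vt^{-1}=\alpha^{-1}$. The flow of a time-independent, neutral, $\vt$-invariant interaction is reversible. A unitary $W$ on the GNS space \emph{implements} $\alpha$ if $WAW^*=\alpha(A)$ for all $A$.

\begin{lemma}\label{lem:sign}
Let $\alpha$ be reversible.

\emph{(a)} If $W$ implements $\alpha$, then $W$ commutes with $\widehat N$ and
\[
TWT^{-1}=\epsi(\alpha)W^*,\qquad \epsi(\alpha)=\pm1 .
\]
The sign does not depend on $W$, and $\epsi(\alpha^k)=\epsi(\alpha)^k$ for $k\in\Z$.

\emph{(b)} If $\om\circ\alpha$ is the state of a vector $\xi$ in the GNS space of $\om$, then $\alpha$ is implemented by a unitary $W$ with $W^*\Om=\xi$. If $\xi=B\Om$ with $B\in\Aa$, then
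\begin{equation}\label{eq:BB}
\vt(B)\Om=\epsi(\alpha)W\Om,\qquad \alpha(B)\vt(B)\Om=\epsi(\alpha)\Om .
\end{equation}

\emph{(c)} Assume that $\alpha$ is a flow of neutral terms, that $u\in\Aa$ is a neutral unitary, and that $\Ad(u)\alpha$ is also reversible. Then $\vt(u)=\alpha^{-1}(u^*)$. If $\alpha$ is implemented, then $\epsi(\Ad(u)\alpha)=\epsi(\alpha)$.
\end{lemma}

\begin{proof}
(a) The representation is irreducible, so two unitaries implementing the same automorphism are proportional. Hence $TWT^{-1}=\epsi W^*$ with $|\epsi|=1$, and $e^{is\widehat N}We^{-is\widehat N}=e^{iqs}W$ for some $q$. The operator $TWT^{-1}$ has the same charge $q$, while $W^*$ has charge $-q$. So $q=0$. It follows that $W=T^2WT^{-2}=\overline\epsi^{\,2}W$, and $\epsi=\pm1$. The remaining claims are immediate.

(b) The map $A\xi\mapsto\alpha(A)\Om$ is isometric, with dense domain and range. It extends to $W$. Next, $\vt(B)\Om=TW^*\Om=\epsi W\Om$, and so $\alpha(B)\vt(B)\Om=\epsi WB\Om=\epsi\Om$.

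(c) Reversibility gives $\Ad(\vt(u))=\Ad(\alpha^{-1}(u^*))$. Since $\Aa$ has trivial center, $\vt(u)=\lambda\alpha^{-1}(u^*)$ for a scalar $\lambda$. The Fock vacuum is an eigenvector of every neutral element. Hence the vacuum state $\om_\emptyset$ is $\alpha$-invariant and $|\om_\emptyset(u)|=1$. Applying $\om_\emptyset$ gives $\overline{\om_\emptyset(u)}=\lambda\overline{\om_\emptyset(u)}$, so $\lambda=1$. Finally, $T(uW)T^{-1}=\epsi\alpha^{-1}(u^*)W^*=\epsi(uW)^*$.
\end{proof}

We say that $\alpha$ is \emph{local at $a$} if $\om\circ\alpha=\om(B^*\cdot B)$ with $B$ localized at $a$. Since $W^*\Om$ is gauge invariant, we may replace $B$ by its gauge average, and we always take $B$ neutral. In this situation $\alpha^{-1}$ is local at $a$ as well, by \eqref{eq:BB}. If $\alpha$ is a flow and $u$ is a unitary localized at $a$, then $\Ad(u)\alpha$ is local at $a$, with $B$ replaced by $\alpha^{-1}(u^*)B$.

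\subsection{Flux automorphisms}\label{sec:flux}
Let $(H,\om)$ be an insulator with gap $\gamma$. Fix a real, even Schwartz function $w$ with $\widehat w(0)=1$, $|\widehat w|\le1$ and $\widehat w$ supported in $(-\gamma,\gamma)$. Define the filters
\[
\overline A=\int w(t)\tau_t(A)\,dt,\qquad
\RR(A)=-\int\operatorname{sgn}(t)\Big(\int_{|t|}^\infty w\Big)\tau_t(A)\,dt .
\]
For localized $A$, the gap and an integration by parts give
\begin{equation}\label{eq:filter}
\overline A\,\Om=\widehat w(\hH)A\Om=\om(A)\Om,\qquad A-\overline A=\RR(i[H,A]).
\end{equation}
Filters map null elements to null elements, and $\vt\RR=-\RR\vt$. The elements $H^\circ_x=\overline{H_x}-\om(H_x)$ are null. They define the same derivation as $H$, because $[H,\cdot\,]$ commutes with $\tau_t$. Hence, for localized $A$,
\begin{equation}\label{eq:energy}
\hH A\Om=\sum_xH_x^\circ A\Om .
\end{equation}

For $U\subset\Z^2$, set
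\begin{equation}\label{eq:K}
K_x=\RR\big(i[H_x,Q_U]\big).
\end{equation}
Since $H_x$ is neutral, $[H_x,Q_U]=-[H_x,Q_{U^c}]$, so $\|K_x\|=O(d(x,\p U)^{-\infty})$. Summing the second identity in \eqref{eq:filter} over $A=N_y$, $y\in U$, gives
\begin{equation}\label{eq:dressed}
[Q_U-K,A]=\sum_{y\in U}[\overline{N_y},A].
\end{equation}
By the first identity, $\om$ vanishes on the right side. For $U=\Z^2$ we have $K=0$, so $\om$ is gauge invariant.

A \emph{dressing} of $U$ is an interaction $K$ with neutral, $\vt$-invariant terms such that
\[
\|K_x\|=O\big(d(x,\p U)^{-\infty}\big),\qquad \om([Q_U-K,A])=0\quad\text{for all localized }A.
\]
Thus \eqref{eq:K} is a dressing, which we call \emph{standard}. The flow $\overline\alpha_s$ of $Q_U-K$ preserves $\om$.

For $a\in\Z^2$, let $U_a=\{x_2>a_2\}$ and $Y_a=\{x_1\ge a_1\}$. The \emph{flux automorphism} $\alpha_a$ of a dressing $K$ of $U_a$ is the flow of $Q_{U_a}-K_{Y_a}$ at time $2\pi n$. It is reversible. Definition \ref{def:index} refers to the standard dressing. The flow of $Q_U$ at time $2\pi n$ is the identity, so (L2) shows that for $A$ localized at $x$,
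\begin{equation}\label{eq:either}
\alpha_a(A)\ \text{ is within $O(|x-a|^{-\infty})$ of either $A$ or $\overline\alpha_{2\pi n}(A)$.}
\end{equation}

\begin{lemma}\label{lem:indep}
Let $\alpha,\alpha'$ be the flux automorphisms of two dressings $K,K'$ of $U_a$ for the same insulator. If $\alpha$ is local at $a$, then so is $\alpha'$, and $\epsi(\alpha')=\epsi(\alpha)$. The bounds for $\alpha'$ depend only on those for the data.
\end{lemma}

\begin{proof}
Write $U=U_a$, $Y=Y_a$ and $D=K-K'$, so that $\om([D,\cdot\,])=0$.

\emph{Step 1.} We show that $D_Y$ is a sum of null terms, up to an element localized at $a$. Put $M_{xy}=\RR(i[H_x^\circ,D_y])$. This element is localized at $y$, with norm $O((|x-y|+d(y,\p U))^{-\infty})$. By \eqref{eq:filter}, $D_y=\overline{D_y}+\sum_xM_{xy}$. On the other hand, for localized $A$,
\[
\om\big(A[D,H^\circ_x]\big)=\om\big([D,AH_x^\circ]\big)-\om\big([D,A]H^\circ_x\big)=0 .
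\]
So $[D,H_x^\circ]$ is null, and so is $\sum_yM_{xy}$. Up to scalars, we obtain $D_Y=D'_Y+M$, where
\[
D'_x=\overline{D_x}-\om(D_x)+\sum_yM_{xy},\qquad M=\sum_{x\notin Y,\ y\in Y}(M_{xy}-M_{yx}).
\]
Each $D'_x$ is null and $O(d(x,\p U)^{-\infty})$. By (L3), $M$ is localized at $a$.

\emph{Step 2.} Let $\alpha_s$ be the flow of $Q_U-K_Y$. For $\lambda\in[0,1]$, let $\alpha^\lambda$ be the flow of $Q_U-K_Y+\lambda D_Y$ at time $2\pi n$. It is reversible, with $\alpha^0=\alpha$ and $\alpha^1=\alpha'$. By \eqref{eq:comp}, $\alpha^\lambda=\sigma^\lambda\alpha$, where $\sigma^\lambda$ is generated by $\lambda\alpha_s(D_Y)$.

For $x\in Y$, (L2) and the decay of $D'_x$ give $\|\alpha_s(D'_x)-\overline\alpha_s(D'_x)\|=O(|x-a|^{-\infty})$. Hence $\alpha_s(D_Y)$ equals $\overline\alpha_s(D'_Y)$ plus an element localized at $a$. The terms $\overline\alpha_s(D'_x)$ are selfadjoint and null, so the flow $\rho^\lambda$ of $\lambda\overline\alpha_s(D'_Y)$ preserves $\om$. By (L4) and (L1), $\alpha^\lambda=\rho^\lambda\Ad(u_\lambda)\alpha$, with $u_\lambda$ localized at $a$ and continuous in $\lambda$.

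Therefore $\alpha^\lambda$ is local at $a$, with $B_\lambda=\alpha^{-1}(u_\lambda^*)B$. By \eqref{eq:BB}, the sign $\epsi(\alpha^\lambda)=\om(\alpha^\lambda(B_\lambda)\vt(B_\lambda))$ is continuous in $\lambda$, hence constant.
\end{proof}

In particular, the property of having local flux $n$ and the sign $\epsi(\om,a):=\epsi(\alpha_a)$ do not depend on $H$, $w$ or $B_a$. By \eqref{eq:BB}, this sign is the right side of \eqref{eq:index}.

\section{Center-independence and local determinacy}

Both properties follow from one lemma.

\begin{lemma}\label{lem:two}
Let $\om_1,\om_2$ be insulators with local flux $n$, and let $(H^m,\om^m)$, $m\ge1$, be $\nu$-local insulators with gap $\gamma$. Assume that $a_1^m,a_2^m\in\Z^2$ satisfy
\[
\ell_m:=|a_1^m-a_2^m|\to\infty,\qquad \|\om^m-\om_i\|_{\Bb_m(a_i^m)}\to0\quad(i=1,2).
\]
Then $\epsi(\om_1,a_1^m)=\epsi(\om_2,a^m_2)$ for all large $m$.
\end{lemma}

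\begin{proof}
We may pass to subsequences. So we assume that $\epsi_i=\epsi(\om_i,a_i^m)$ does not depend on $m$, and we prove that $\epsi_1\epsi_2=1$.

\emph{Step 1. Limits at the two centers.} Translate by $-a_i^m$. By (L5) and weak-$*$ compactness, the translates of $(H^m,\om^m)$ converge along a subsequence, term by term for the Hamiltonians. The limit $(H^{(i)},\om^{(i)})$ is an insulator, because \eqref{eq:gap} passes to the limit.

Do the same with the insulator $\om_i$, its Hamiltonian, and the operators $B_{a_i^m}$ of Definition \ref{def:index}. By assumption, the limiting state is again $\om^{(i)}$. By (L2), the standard dressings and their flux automorphisms converge. So $\om^{(i)}$ has a dressing whose flux automorphism is local at $0$, with sign $\epsi_i$ by \eqref{eq:BB}. By Lemma \ref{lem:indep}, the same holds for the flux automorphism $\alpha^{(i)}$ of the standard dressing built from $H^{(i)}$.

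Set $\beta_1=\alpha^{(1)}$ and $\beta_2=(\alpha^{(2)})^{-1}$. Both are local at $0$. Let $B_1,B_2$ be corresponding neutral elements. Then, for all $z\in\Z^2$,
\begin{equation}\label{eq:nulls}
\beta_i(B_i)\vt(B_i)-\epsi_i\quad\text{and}\quad\beta_i^{-1}\big(H^{(i)\circ}_z\big)B_i\quad\text{are null for }\om^{(i)}.
\end{equation}
The first claim is \eqref{eq:BB}. The second follows from $\om^{(i)}(B_i^*\cdot B_i)=\om^{(i)}\circ\beta_i$.

\emph{Step 2. A cut joining the centers.} Let $e=(0,1)$. Choose a homeomorphism $\Phi_m$ of $\R^2$ such that $\ell_m^{-1}\Phi_m$ is bi-Lipschitz, uniformly in $m$, and
\[
\Phi_m(p)=a_1^m+\ell_mp,\qquad \Phi_m(e+p)=a_2^m+\ell_mp\qquad\text{for }|p|\le1/8 .
\]
To construct it, take the direct similarity sending $(0,e)$ to $(a_1^m,a_2^m)$. Precompose it with twists of the discs of radius $1/4$ about $0$ and $e$ that undo its rotation on the discs of radius $1/8$. Put
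\[
U=\Z^2\cap\Phi_m\big([-1,1]\times(0,1]\big),\qquad Y=\Z^2\cap\Phi_m\big([0,\infty)\times\R\big).
\]
The boundaries of the rectangle and of the half-plane meet only at $0$ and $e$, transversally. Hence, with $c>0$ independent of $m$,
\begin{equation}\label{eq:transv}
d(x,\p U)+d(x,\p Y)\ge c\,r(x),\qquad r(x):=\min_i|x-a_i^m| .
\end{equation}

Let $K$ be the standard dressing of $U$ for $H^m$. Since $U$ is finite, $Q_U-K_Y$ is a $\vt$-invariant element of $\Aa$. Define
\[
V=e^{2\pi in(Q_U-K_Y)},\qquad \alpha=\Ad(V),\qquad\text{so that}\quad \vt(V)=V^* .
\]
Near $a_1^m$, the pair $(U,Y)$ coincides with $(U_{a_1^m},Y_{a_1^m})$. Near $a_2^m$, it coincides with $(U^c_{a_2^m},Y_{a_2^m})$. Passing to the complement of $U$ changes the sign of the generator, up to the total charge. The flow of the total charge commutes with flows of neutral terms and is trivial at time $2\pi n$. So by (L2), the translates of $\alpha^{\pm1}$ by $-a_i^m$ converge pointwise to $\beta_i^{\pm1}$.

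\emph{Step 3. A state of small energy.} Let $B_i^m$ be the translate of $B_i$ by $a_i^m$. Set $B=B_1^mB_2^m$ and $\psi=VB\Om$, in the GNS space of $\om^m$. By \eqref{eq:energy},
\begin{equation}\label{eq:sum}
\|\hH\psi\|\le\sum_x\big\|\alpha^{-1}(H^{m\circ}_x)B\Om\big\| .
\end{equation}
By \eqref{eq:transv}, on a ball about $x$ of radius comparable to $r(x)$, the generator $Q_U-K_Y$ is within $O(r(x)^{-\infty})$ of either $Q_U$ or $Q_U-K$. The flows of both, at time $-2\pi n$, preserve $\om^m$. So by (L2), $\alpha^{-1}(H_x^{m\circ})$ is within $O(r(x)^{-\infty})$ of a null element. It also commutes with $B$ up to $O(r(x)^{-\infty})$. The terms of \eqref{eq:sum} are therefore $O(r(x)^{-\infty})$, uniformly in $m$.

Now fix $z$ and take $x=a_i^m+z$. The factor of $B$ localized at the other center can be moved to the left with an error $o(1)$. By \eqref{eq:nulls}, the corresponding term of \eqref{eq:sum} tends to $0$. By dominated convergence, $\|\hH\psi\|\to0$. The gap then gives bounded numbers $z_m$ with
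\begin{equation}\label{eq:zm}
VB\Om=z_m\Om+o(1).
\end{equation}

\emph{Step 4. Time reversal.} Applying $T$ to \eqref{eq:zm} gives $V^*\vt(B)\Om=\overline{z_m}\,\Om+o(1)$. Hence
\[
\alpha(B)\vt(B)\Om=VB\,V^*\vt(B)\Om=|z_m|^2\,\Om+o(1).
\]
On the other hand, even elements localized at different centers commute up to $o(1)$. So by \eqref{eq:nulls},
\[
\alpha(B)\vt(B)\Om=\big(\alpha(B_1^m)\vt(B_1^m)\big)\big(\alpha(B_2^m)\vt(B_2^m)\big)\Om+o(1)=\epsi_1\epsi_2\,\Om+o(1).
\]
Thus $\epsi_1\epsi_2=\lim|z_m|^2\ge0$.
\end{proof}

Take $\om^m=\om_1=\om_2=\om$ in the lemma. It shows that $\epsi(\om,a)=\epsi(\om,b)$ whenever $|a-b|$ is large enough. Comparing any two points with a distant third one, we see that $\epsi(\om,a)$ does not depend on $a$. Hence $\II_n(\om)$ is well defined.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Otherwise the indices differ, and there is an insulator satisfying the assumptions with $R=2m$, for every $m$. Moving $a_-$ by at most $m$, we may assume that $|a_+-a_-|\ge m/2$, while the two estimates still hold on balls of radius $m$. This contradicts Lemma \ref{lem:two}.
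\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Assume that no $R$ works. Then there are $\nu$-local insulators $(H^m,\om^m)$ with gap $\gamma$ such that $H^m$ agrees with $H_\pm$ on a ball $\Bb_m(a_\pm^m)$. Let $R_0$ be the radius given by Proposition \ref{prop:local}. To reach a contradiction, it suffices to show that along a subsequence, $\om^m$ is within $R_0^{-1}$ of $\om_+$ on some ball of radius $R_0$. The same argument then applies to $\om_-$.

If $(H_+,\om_+)$ is rigid, this holds by definition. Suppose instead that $H_+$ is periodic, and that $\om_+$ is its only periodic ground state. Translate $\om^m$ by the period vector closest to $-a_+^m$. Along a subsequence, these translates converge to a ground state $\om'$ of $H_+$.

Let $S$ be the set of translates of $\om'$ by periods. Averages of these translates over large boxes have periodic ground states as limit points. So $\om_+$ lies in the weak-$*$ closed convex hull of $S$. Being pure, it is an extreme point of this hull. By Milman's converse to the Krein--Milman theorem, it lies in the closure of $S$. Thus $\om'$ is within $(2R_0)^{-1}$ of $\om_+$ on some ball of radius $R_0$, and the claim follows.
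\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Part (a) is immediate. For (b), suppose that the two lowest eigenvalues differ by at least $\gamma>0$. The ground state is then unique, hence invariant under time reversal and gauge transformations. Extend the Hamiltonian by $H_x=N_x$ outside $\Lambda$, and the state by the vacuum. This gives an insulator with gap $\min(\gamma,1)$.

The vacuum is the case $h=1$ of Proposition \ref{prop:bulk}(c), so it is rigid. Its standard dressing vanishes, so it has local flux $n$ and index $0$. Theorem \ref{thm:1} now bounds $R$ in terms of $\nu$ and $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

We keep the setting of \S\ref{sec:cond}. Filters are built from $H$, and a superscript $b$ indicates that they are built from $H_b$. By rigidity, for $A$ localized at a point $x$ with $x_1<0$,
\begin{equation}\label{eq:approach}
|\om(A)-\om_b(A)|=O(|x_1|^{-\infty}).
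\end{equation}
In particular, if such an $A$ is null for $\om_b$, then $\|A\Om\|=O(|x_1|^{-\infty})$. The same holds for $x_1\ge0$, with the vacuum in place of $\om_b$.

Choose first $w$ with $\widehat w=1$ on $[-\eta,\eta]$. For $x_1<0$, (L2) shows that $\overline A-\om_b(A)$ is within $O(|x_1|^{-\infty})$ of $\overline A^{\,b}-\om_b(A)$, which is null for $\om_b$. Arguing likewise on the right, we obtain, for any $x$ and any $A$ localized at $x$,
\begin{equation}\label{eq:low}
\|\Pi(A-\om(A))\Om\|=O(|x_1|^{-\infty}).
\end{equation}
The selfadjoint elements $i[H_x,N_y]$ change sign under $\vt$, so their expectation in $\om$ vanishes. By \eqref{eq:low} and locality, $\|\Pi\, i[H_x,N_y]\Om\|=O((|x-y|+|y_1|)^{-\infty})$. Hence the series \eqref{eq:qJ} converge absolutely, and we have the continuity equation
\begin{equation}\label{eq:cont}
i\hH q_k=J_0-J_k .
\end{equation}

From now on, take $\widehat w$ supported in $(-\eta,\eta)$. Let $U=\{x_2>0\}$ and define $K$ by \eqref{eq:K}. The identity \eqref{eq:dressed} does not use a gap, so it still holds. Let $\overline\alpha_s$ be the flow of $Q_U-K$. It is reversible, but it need not preserve $\om$ near the edge.

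\begin{proposition}[Bulk-edge correspondence]\label{prop:bec}
The automorphism $\overline\alpha_{2\pi n}$ is implemented in the GNS representation of $\om$, and $\epsi(\overline\alpha_{2\pi n})=(-1)^{\II_n(\om_b)}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} For $j\ge0$ let $a_j=(-j,0)$, and let $\alpha_j$ be the flow of $Q_U-K_{Y_{a_j}}$ at time $2\pi n$. Let $\alpha_j^b$ be the corresponding flux automorphism of the bulk. By (L2), $\alpha_j\to\overline\alpha_{2\pi n}$ pointwise.

For $x_1\ge0$, $H_x$ is close to $N_x$, which commutes with $Q_U$. So $\|K_x\|=O(|x|^{-\infty})$ there. By (L3) and (L4), $\alpha_0=\Ad(V_0)$ for a neutral unitary $V_0\in\Aa$. Similarly,
\[
\alpha_{j+1}=\alpha_j\Ad(u_j),\qquad \alpha^b_{j+1}=\alpha^b_j\Ad(u^b_j),
\]
where $u_j,u_j^b$ are neutral unitaries localized at $a_j$. Their Dyson series and (L2) show that $\|u_j-u_j^b\|=O(j^{-\infty})$. Put $V_{j+1}=V_ju_j$, so that $\alpha_j=\Ad(V_j)$. Lemma \ref{lem:sign}(c), with $\alpha=\id$, gives $\vt(V_j)=V_j^*$.

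\emph{Step 2.} In the GNS representation of $\om_b$, choose implementers $W_j$ of $\alpha_j^b$ with $W_{j+1}=W_ju_j^b$. Choose neutral $B_j$, localized at $a_j$, with $B_j\Om_b=W_j^*\Om_b$. Then $u_j^bB_{j+1}-B_j$ is null for $\om_b$. Set $Z_j=V_jB_j$. By \eqref{eq:approach},
\[
\|(Z_{j+1}-Z_j)\Om\|=\|(u_jB_{j+1}-B_j)\Om\|=O(j^{-\infty}).
\]
So $Z_j\Om$ converges to a vector $\zeta$, and $\|\zeta\|^2=\lim\om(B_j^*B_j)=1$. For finitely supported $A$, we have $\|[B_j,A]\|\to0$, and therefore
\[
Z_jA\Om=\alpha_j(A)Z_j\Om+o(1)\ \longrightarrow\ \overline\alpha_{2\pi n}(A)\zeta .
\]
The $Z_j$ are uniformly bounded, so they converge strongly to an isometry $Z$ with $ZA=\overline\alpha_{2\pi n}(A)Z$. By irreducibility, $Z$ is unitary.

\emph{Step 3.} The operators $\vt(Z_j)=TZ_jT^{-1}$ converge strongly to $TZT^{-1}$. Hence
\[
Z\,TZT^{-1}\Om=\lim_j V_jB_jV_j^*\vt(B_j)\Om=\lim_j\alpha_j(B_j)\vt(B_j)\Om=(-1)^{\II_n(\om_b)}\Om .
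\]
In the last equality we replaced $\alpha_j$ by $\alpha_j^b$ using (L2), and then used \eqref{eq:BB} and \eqref{eq:approach}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Step 1.} Assume that $\|q_k\|\le C$ for infinitely many $k$. Since $\widehat w(\hH)=\widehat w(\hH)\Pi$, \eqref{eq:dressed} gives, for localized $A$,
\[
\om([Q_U-K,A])=\lim_{k\to\infty}\Big(\lr{\widehat w(\hH)q_k,A\Om}-\lr{A^*\Om,\widehat w(\hH)q_k}\Big).
\]
The modulus of the right side is at most $2C\|A\|$. Applying this to $\overline\alpha_s(A)$ and integrating in $s$, we get
\[
\|\om\circ\overline\alpha_s-\om\|\le2C|s| .
\]
Two pure states at distance less than $2$ are vector states of the same irreducible representation \cite{GK60}. By Lemma \ref{lem:sign}(b), $\overline\alpha_s$ is implemented for $s=\pi n/m$, if $m$ is a large integer. By Lemma \ref{lem:sign}(a),
\[
\epsi(\overline\alpha_{2\pi n})=\epsi(\overline\alpha_s)^{2m}=1 .
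\]
This contradicts Proposition \ref{prop:bec}. Hence $\|q_k\|\to\infty$.

\emph{Step 2.} Assume that $\ker\hH=\C\Om$. The vectors $q_k$ and $J_k$ are orthogonal to $\Om$. Define $s_k\in[0,\infty]$ by
\[
s_k^2=\int_{(0,\eta]}E^{-2}\lr{J_k,\one_{dE}(\hH)J_k}=\frac1\pi\int_{(0,\eta]}\frac{G_k(dE)}{E}.
\]
By \eqref{eq:cont} and the triangle inequality, $\|q_k\|\le s_0+s_k$ and $s_0\le s_k+\|q_k\|$. If $s_0$ is finite, the first bound gives $s_k\to\infty$. If $s_0$ is infinite, the second shows that every $s_k$ is infinite.
\end{proof}

\section{About the assumptions on the bulk}\label{sec:bulk}

This section proves Proposition \ref{prop:bulk}. We write $\otimes$ for the graded tensor product, which stacks two lattice systems.

\subsection{Invertible insulators}
A state $\om$ is \emph{invertible} if there are a pure even state $\om'$ of a second lattice fermion system, and a flow $\beta$ of the stacked system, such that $\om_0=(\om\otimes\om')\circ\beta$ is a product of pure even on-site states. No symmetry is required of $\om'$ or $\beta$. We denote by $1-p_x$ the rank-one projection, in the on-site algebra, that defines $\om_0$ at $x$.

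\begin{proof}[Proof of Proposition \ref{prop:bulk}(a)]
Let $\psi=((\om\circ\alpha_a)\otimes\om')\circ\beta$. This is a pure state. The element $\beta(p_x)$ is localized at $x$ and null for $\om\otimes\om'$. So \eqref{eq:either}, applied in the stacked system, gives $\psi(p_x)=O(|x-a|^{-\infty})$.

In the GNS space of $\psi$, with cyclic vector $\xi$, let $e_r=\prod_{x\notin\Bb_r(a)}(1-p_x)$. Then $\|\xi-e_r\xi\|=O(r^{-\infty})$. In particular $e_r\ne0$ for large $r$. Applying an operator supported in $\Bb_r(a)$ to a vector in $\ran e_r$, we find a unit vector $\Om_0$ annihilated by all $p_x$. It represents $\om_0$, and it is cyclic by irreducibility.

Each $\zeta\in\ran e_r$ can therefore be written as $A\Om_0$, with $A$ supported in $\Bb_r(a)$ and $\|A\|=\|\zeta\|$. Apply this to $e_0\xi$ and to the differences $e_{r+1}\xi-e_r\xi$, and sum. We obtain $\xi=C\Om_0$, with $C$ localized at $a$. Consequently, $(\om\circ\alpha_a)\otimes\om'$ is the state of the vector $\beta(C)(\Om\otimes\Om')$.

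Here $\Aa$ acts irreducibly on the first factor. Since $\om\circ\alpha_a$ is pure, this vector is a product $\xi_1\otimes\xi_2$. Since $\om\circ\alpha_a$ is even, $\xi_1$ has a definite parity. It follows that $\xi_2$ represents $\om'$, so we may take $\xi_2=\Om'$. The compression of $\beta(C)$ by $\Om'$ is an element $B_a\in\Aa$, localized at $a$, with $B_a\Om=\xi_1$. All bounds are uniform in $a$.

Finally, the flux automorphism for $n$ is the $n$-th power of that for $1$. So $\II_n=n\II_1$ by Lemma \ref{lem:sign}(a).
\end{proof}

\subsection{Phases}
Two insulators are \emph{in the same phase} if $\om'=\om\circ\beta$, where $\beta=\beta_1$ is the flow of an interaction with neutral terms satisfying $\vt(F_x(s))=-F_x(s)$. Such a flow commutes with $\vt$. These are the automorphisms produced by gapped paths of Hamiltonians \cite{BMNS12,NSY18}.

\begin{proof}[Proof of Proposition \ref{prop:bulk}(b)]
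The relation is symmetric, so assume that $\om'$ has local flux $n$. Write $U=U_a$ and $Y=Y_a$. Let $K'$ be the standard dressing of $U$ for $\om'$, and $\alpha'$ its flux automorphism. Then $\beta\alpha'\beta^{-1}$ is local at $a$ for $\om$, with the same sign by \eqref{eq:BB}. We have
\[
\beta(Q_U)=Q_U+M,\qquad M_x=\int_0^1\beta_s\big(i[F_x(s),Q_U]\big)ds .
\]
Thus $K=\beta(K')-M$ is a dressing of $U$ for $\om$. Let $\alpha$ be its flux automorphism.

Let $\beta^Y$ be the flow of $F_Y$, and define $M^Y$ from $F_Y$ in the same way. By (L2), $M_x^Y-M_x$ and $\beta^Y(K'_x)-\beta(K'_x)$ are $O(|x-a|^{-\infty})$ for $x\in Y$. So the generator $\beta^Y(Q_U-K'_Y)$ of $\beta^Y\alpha'(\beta^Y)^{-1}$ differs from $Q_U-K_Y$ by a neutral element localized at $a$.

By \eqref{eq:comp}, $\alpha'$ is also generated by $-g_s(K'_Y)$, where $g_s$ is the flow of $Q_U$. The images of this interaction under $\beta$ and $\beta^Y$ again differ by a neutral element localized at $a$. Using (L4) twice, we get $\beta\alpha'\beta^{-1}=\Ad(u)\alpha$ for a neutral unitary $u$ localized at $a$. Lemmas \ref{lem:sign}(c) and \ref{lem:indep} conclude the proof.
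\end{proof}

\subsection{Free fermions}
We regard $d\Gamma(h)$ as the Hamiltonian with terms $d\Gamma(\frac12(\one_xh+h\one_x))$. The state $\om_P$ has gap $d(0,\Spec(h))$. By the Combes--Thomas estimate, the kernel of $P$ decays exponentially.

On two layers, the one-particle unitary $\exp(\frac{i\pi}2P^\perp\otimes\sigma_2)$ exchanges the projections $P\oplus P^\perp$ and $1\oplus0$. Its second quantization is a flow $\beta$. Hence $\om_P$ is invertible, with $\om'=\om_{P^\perp}$.

\begin{proof}[Proof of the index formula in Proposition \ref{prop:bulk}(c)]
Take $n=1$, $a=0$, and write $U=U_0$, $Y=Y_0$, $\alpha=\alpha_0$. The standard dressing is quadratic: $K_x=d\Gamma(\mathsf k_x)$, where the kernel of $\mathsf k_x$ decays rapidly away from $(x,x)$ and in $|x_2|$. Put $\mathsf k=\sum_x\mathsf k_x$ and $\mathsf k_Y=\sum_{x\in Y}\mathsf k_x$. The operator $\one_U-\mathsf k$ commutes with $P$, since its flow preserves $\om_P$. Moreover,
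\[
\alpha(c^*(f))=c^*(vf),\qquad v=e^{2\pi i(\one_U-\mathsf k_Y)},\qquad \Theta v\Theta^{-1}=v^* .
\]
Let $\EE=\ker(PvP+P^\perp)=\{f\in\ran P: vf\in\ker P\}$ and $m=\dim\EE$.

\emph{Step 1. The parity of $m$ is the Fu--Kane--Mele index.} Let $\theta(x)=\arg(x_1+ix_2)\in(0,2\pi]$. For $s\in[0,1]$, set
\[
A_s=2\pi(1-s)(\one_U-\mathsf k_Y)+s(\theta+2\pi\one_U),\qquad\text{so that}\quad e^{iA_0}=v,\quad e^{iA_1}=L .
\]
Write $1=\chi_++\chi_-$, where $\chi_\pm$ are smooth functions of $x/|x|$, with $\chi_+$ vanishing near the negative $x_1$-axis and $\chi_-$ near the positive one.

We work modulo compact operators. Smooth functions of $x/|x|$ commute with all operators whose kernel is $O(|x-y|^{-\infty})$; compare \cite[Lemma 2.1]{DSZ25}. Now $\chi_+\mathsf k_Y\equiv\chi_+\mathsf k$, and $\chi_+(\theta+2\pi\one_U)$ is a smooth function of $x/|x|$. So $\chi_+[A_s,P]\equiv0$, and hence $\chi_+[e^{iA_s},P]\equiv0$. Also $\chi_-\mathsf k_Y\equiv0$, so $\chi_-e^{iA_s}\equiv\chi_-e^{is\theta}$, which is a smooth function of $x/|x|$.

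Therefore $[e^{iA_s},P]$ is compact. The operators $F_s=Pe^{iA_s}P+P^\perp$ form a norm-continuous path of Fredholm operators with $\Theta F_s\Theta^{-1}=F_s^*$. Along such a path, $\dim\ker F_s$ is constant modulo $2$ \cite{AS69,SB15}.

\emph{Step 2. We have $\epsi(\alpha)=(-1)^m$.} Let $W$ implement $\alpha$. Then $W\Om$ is the Fermi sea of $P'=vPv^*$, and $P'-P$ is Hilbert--Schmidt by the Shale--Stinespring criterion. The eigenspaces of $P'-P$ for the eigenvalues $1$ and $-1$ are
\[
\ran P'\cap\ker P=v\EE,\qquad \ker P'\cap\ran P=\Theta\EE .
\]
Choose an orthonormal basis $f_1,\dots,f_m$ of $\EE$, and let $X=\prod_jc^*(vf_j)c(\Theta f_j)$. Then $X\Om$ is the Fermi sea of the projection $P''$ obtained from $P$ by adding $v\EE$ and removing $\Theta\EE$. The operator $P'-P''$ has no eigenvalue $\pm1$. So the overlap $z=\lr{X\Om,W\Om}$ of the two Fermi seas satisfies
\[
|z|^4=\det\big(1-(P'-P'')^2\big)\ne0 .
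\]
From $v\Theta v=\Theta$ and $\Theta^2=-1$, we get
\[
\alpha(\vt(X))=\prod_j\big(-c^*(\Theta f_j)c(vf_j)\big)=(-1)^mX^* .
\]
Since $T$ is antiunitary,
\[
z=\lr{TW\Om,TX\Om}=\epsi(\alpha)\lr{W^*\Om,\vt(X)\Om}=\epsi(\alpha)\lr{\Om,\alpha(\vt(X))W\Om}=\epsi(\alpha)(-1)^mz .
\]
This proves the claim.
\end{proof}

\subsection{Weak interactions and rigidity}
It remains to prove (d) and the rigidity in (c). We treat both at once; case (c) is $\lambda=0$, where no periodicity is used. Related results are \cite{HTW22} for spin systems, and \cite{Z25}, which also uses filtered annihilation operators.

\begin{proof}[End of the proof of Proposition \ref{prop:bulk}]
\emph{Step 1.} Let $H^\lambda=d\Gamma(h)+\lambda H'$. We use the stability theorem of \cite{H19,DS19}: for small $|\lambda|$, the restrictions of $H^\lambda$ to large tori have a unique ground state, with a gap bounded below uniformly in $\lambda$ and in the volume. These ground states are transported in $\lambda$ by the flow of the terms $\RR^\lambda(H'_x)$ \cite{BMNS12,NSY18}. The terms are neutral and change sign under $\vt$.

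By (L2), the flows converge in infinite volume to a flow $\kappa_\lambda$. So $\om_\lambda=\om_P\circ\kappa_\lambda$ is an insulator for $H^\lambda$, in the phase of $\om_P$.

\emph{Step 2.} Add a second layer, with Hamiltonian $d\Gamma(-h)$ and ground state $\om'=\om_{P^\perp}$. With $\beta_\lambda=(\kappa_\lambda^{-1}\otimes\id)\beta$, we have $(\om_\lambda\otimes\om')\circ\beta_\lambda=\om_0$, the product state in which the first layer is full and the second empty. At each site, let $b$ range over the $2d$ operators that annihilate $\om_0$: creation operators in the first layer and annihilation operators in the second.

Choose a Schwartz function $g$ with $\widehat g=0$ on $[0,\infty)$ and $\widehat g=1$ on $[-\|h\|,-d(0,\Spec(h))]$. The range of a filter with this $g$ is null for every ground state of the Hamiltonian that defines it. Let $\FF^\lambda$ be this filter for the two-layer Hamiltonian $H^\lambda\oplus d\Gamma(-h)$. Then
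\[
r_b=\beta_\lambda(b)-\FF^\lambda(\beta_\lambda(b))
\]
is null for $\om_\lambda\otimes\om'$ and localized at the site $x$ of $b$. It vanishes for $\lambda=0$, because $\beta(b)$ is then linear in the fermion operators and lowers the energy. By (L2) and interpolation, each norm $\|r_b\|_{x,p}$ tends to $0$ with $\lambda$, uniformly in $b$.

\emph{Step 3.} Let $A$ be null for $\om_0$ and localized at $x$. We claim that for any vector $\Psi$ in any representation,
\begin{equation}\label{eq:nullbound}
\|A\Psi\|\le C_p\|A\|_{x,p+1}\sum_y(1+|x-y|)^{-p}\sum_{b\text{ at }y}\|b\Psi\| .
\end{equation}
Indeed, let $e_k=\prod_{y\in\Bb_k(x)}(1-p_y)$, and let $A_k$ be a best approximation of $A$ supported in $\Bb_k(x)$. Then $\|A_ke_k\|=\|A_k\Om_0\|\le\|A_k-A\|$. So the null elements $A_k(1-e_k)$ approximate $A$ equally well, up to a factor $2$. Telescoping gives $A=\sum_kA'_k$, with $A_k'=A'_k(1-e_k)$ and $\|A'_k\|\le C_p\|A\|_{x,p+1}(1+k)^{-p-1}$. Finally, $\|(1-e_k)\Psi\|$ is at most the sum of $\|b\Psi\|$ over the $b$ in $\Bb_k(x)$. This proves \eqref{eq:nullbound}.

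\emph{Step 4.} Let $\om$ be a ground state of a Hamiltonian $H$ that agrees with $H^\lambda$ on $\Bb_R(a)$. Then $\om\otimes\om'$ is a ground state of $H\oplus d\Gamma(-h)$. Let $\Psi$ be its GNS vector, and put
\[
\phi(x)=\sum_{b\text{ at }x}\|\beta_\lambda(b)\Psi\|\le2d .
\]
For $b$ at a site of $\Bb_{7R/8}(a)$, (L2) gives $\|\FF^\lambda(\beta_\lambda(b))\Psi\|=O(R^{-\infty})$, because the filter built from $H$ annihilates $\Psi$. Apply \eqref{eq:nullbound} to $A=\beta_\lambda^{-1}(r_b)$, in the representation composed with $\beta_\lambda$. We find
\[
\phi(x)\le\sum_y\mu(x-y)\phi(y)+O(R^{-\infty}),\qquad x\in\Bb_{7R/8}(a).
\]
Here $\mu\ge0$ decays rapidly and does not depend on $H$. By Step 2, $\sum\mu\le1/2$ for small $|\lambda|$. Hence, for $\rho\le7R/8$,
\[
\sup_{\Bb_\rho(a)}\phi\ \le\ \tfrac12\sup_{\Bb_{\rho+\sqrt R}(a)}\phi+O(R^{-\infty}).
\]
After $\lfloor\sqrt R/8\rfloor$ iterations, we get $\phi=O(R^{-\infty})$ on $\Bb_{3R/4}(a)$.

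Thus $(\om\otimes\om')\circ\beta_\lambda$ gives probability $1-O(R^{-\infty})$ to the rank-one projection that defines $\om_0$ on this ball. It is therefore within $O(R^{-\infty})$ of $\om_0$ there, in norm. Composing with $\beta_\lambda^{-1}$ and using \eqref{eq:LR}, we conclude that $\|\om-\om_\lambda\|_{\Bb_{R/2}(a)}=O(R^{-\infty})$.
\end{proof}

\end{document}
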